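\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Dt}{\partial_t}
\newcommand{\E}{\mathcal E}
\newcommand{\St}{\mathcal S}
\newcommand{\eb}{\varepsilon}

\begin{document}
\title[Strichartz estimate with fractional damping]{A short proof of the Strichartz estimate for the wave equation with fractional damping in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savostianov's $L^5_tL^{10}_x$ estimate for the Dirichlet wave equation with damping $(-\Dx)^\alpha\Dt u$ in a bounded smooth domain of $\R^3$. At frequency $N$ the damping has size $N^{2\alpha}$ and acts for a time $N^{-2\alpha}$, so on each dyadic block it can be treated as an external force. The blocks are then added by a pointwise inequality. The argument covers all $\alpha\in[0,\frac12]$ with one constant. We also give a short derivation of global well-posedness and dissipativity for the sub-quintic equation.
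\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded smooth domain, $\gamma>0$ and $\alpha\in[0,\frac12]$. We study the problem
\begin{equation}\label{eq main}
\begin{cases}
\Dt^2u+\gamma(-\Dx)^\alpha\Dt u-\Dx u+f(u)=g,\\
u|_{\partial\Omega}=0,\quad \xi_u(0)=\xi_0,
\end{cases}
\end{equation}
and its linear counterpart
\begin{equation}\label{eq lin}
\begin{cases}
\Dt^2u+\gamma(-\Dx)^\alpha\Dt u-\Dx u=h(t),\\
u|_{\partial\Omega}=0,\quad \xi_u(0)=\xi_0.
\end{cases}
\end{equation}
Here $\xi_u=(u,\Dt u)$, the data $\xi_0$ lie in $\E=H^1_0(\Omega)\times L^2(\Omega)$, $g\in L^2(\Omega)$, and $f\in C^1(\R)$ satisfies
\begin{equation}\label{f ass}
f(s)s\geq -C,\qquad |f'(s)|\leq C(1+|s|^q),\qquad q\in[0,4).
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, and put $\|\xi_u\|_\E^2=\|\nabla u\|^2+\|\Dt u\|^2$.

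When $q>2$, the energy does not control $f(u)$ in $L^1_tL^2_x$, and one looks for an additional bound on $u$ in $L^5_tL^{10}_x$. For undamped waves in a bounded domain, Burq, Lebeau and Planchon \cite{BLP} deduced this bound from the spectral cluster estimate of Smith and Sogge \cite{SS}. Further exponents were obtained in \cite{BSS}. These estimates carry over directly to $\alpha=0$ and underlie the attractor theory of \cite{KSZ}. For $\alpha=\frac12$ the damping itself provides enough regularity, see \cite{SZ}.

The range $0<\alpha<\frac12$ was settled by Savostianov \cite{Sav}. The obstacle there is that the energy estimate does not place $(-\Dx)^\alpha\Dt u$ in $L^1_tL^2_x$. The proof in \cite{Sav}, the only one known to us, removes this term by the substitution $v=e^{\frac\gamma2t(-\Dx)^\alpha}u$. It then reworks the argument of \cite{BLP} for the operator $\big(-\Dx-\frac{\gamma^2}4(-\Dx)^{2\alpha}\big)^{1/2}$, which requires a separate treatment of low modes and a study of the displaced spectral clusters. It concludes with a fractional Sobolev embedding, the boundedness of the fractional heat semigroup in $L^{10}$, and a summation over time intervals.

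Our aim is to prove the two main theorems of \cite{Sav} without these steps. The principal one is the linear estimate.

\begin{theorem}\label{th lin}
Let $T>0$, $\xi_0\in\E$ and $h\in L^1([0,T];L^2(\Omega))$. Then the energy solution of \eqref{eq lin} satisfies
\begin{equation}\label{est lin}
\|u\|_{L^5([0,T];L^{10}(\Omega))}\leq C\big(\|\xi_0\|_\E+\|h\|_{L^1([0,T];L^2(\Omega))}\big),
\end{equation}
where $C$ depends only on $\Omega$ and $\gamma$.
\end{theorem}

The second concerns \emph{Shatah--Struwe solutions}, that is, energy solutions of \eqref{eq main} which belong to $L^5([0,T];L^{10}(\Omega))$ on each finite interval $[0,T]$ where they are defined.

\begin{theorem}\label{th nonlin}
Let $g\in L^2(\Omega)$ and let \eqref{f ass} hold. For each $\xi_0\in\E$, problem \eqref{eq main} has a unique global Shatah--Struwe solution. With $I_t=[\max\{0,t-1\},t]$, it satisfies
\begin{equation}\label{est nonlin}
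\|\xi_u(t)\|_\E+\|\Dt u\|_{L^2(I_t;H^\alpha(\Omega))}+\|u\|_{L^5(I_t;L^{10}(\Omega))}\leq Q(\|\xi_0\|_\E)e^{-t}+Q(\|g\|),\quad t\geq0,
\end{equation}
for an increasing function $Q$ independent of $t$, $\xi_0$ and $g$.
\end{theorem}

The idea is that the obstacle disappears on a single dyadic block. A solution of the homogeneous equation with frequencies of order $N$ decays like $e^{-cN^{2\alpha}t}$, so
\[
\int_0^\infty\|(-\Dx)^\alpha\Dt u\|\,dt\leq C\|\xi_0\|_\E\int_0^\infty N^{2\alpha}e^{-cN^{2\alpha}t}\,dt\leq C\|\xi_0\|_\E
\]
uniformly in $N$. Thus the damping can be moved to the right-hand side after all, one block at a time. As in \cite{Sav}, the only deep result used is the cluster estimate of \cite{SS}. In particular, we assume neither a Strichartz estimate nor Littlewood--Paley theory.

The ingredients have precedents. Danchin \cite{Dan} treats viscosity as a source in the acoustic equations, within dyadic function spaces, in his work on the low Mach number limit. In \cite{CDC} the low-frequency part of a Kelvin--Voigt damping is treated as a source. The rounding of frequencies in Lemma \ref{lem per} is from \cite{BLP}, where the underlying observation is credited to \cite{MSS}. Our summation of the blocks is Hedberg's trick \cite{Hed}, in the form familiar from refined Sobolev inequalities \cite{GMO}.

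Theorem \ref{th lin} is proved in Section 2 and Theorem \ref{th nonlin} in Section 3. We do not revisit the smoothing property and the attractors, which are built on these two theorems in \cite{Sav}.

\section{Strichartz estimate for the linear problem}
In this section the positive constants $C$ and $c$ depend only on $\Omega$ and $\gamma$. Let $\Lambda=(-\Dx)^{1/2}$, and let $\{e_j\}$ be a real orthonormal basis of $L^2(\Omega)$ with $\Lambda e_j=\lambda_je_j$ and $0<\lambda_1\leq\lambda_2\leq\dots$. We equip $H^\alpha(\Omega):=D(\Lambda^\alpha)$ with the norm $\|\Lambda^\alpha\cdot\|$. For $\alpha<\frac12$ this is the usual Sobolev space.

An \emph{energy solution} on $[0,T]$ is a distributional solution with $\xi_u\in L^\infty([0,T];\E)$ and $\Dt u\in L^2([0,T];H^\alpha(\Omega))$. We recall the standard facts about \eqref{eq lin}. Each Fourier coefficient $(u,e_j)$ solves an ordinary differential equation, so the solution is unique. The partial sums of the Fourier series satisfy
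\begin{equation}\label{energy}
\frac12\frac d{dt}\|\xi_u\|_\E^2+\gamma\|\Lambda^\alpha\Dt u\|^2=(h,\Dt u),
\end{equation}
and hence
\begin{equation}\label{est energy}
\|\xi_u\|_{C([0,T];\E)}+\|\Dt u\|_{L^2([0,T];H^\alpha)}\leq C\big(\|\xi_0\|_\E+\|h\|_{L^1([0,T];L^2)}\big).
\end{equation}
So the series converges in these norms to an energy solution, which also satisfies \eqref{energy} and \eqref{est energy}.

For $N\geq\lambda_1$, let $V_N$ be the span of the $e_j$ with $N\leq\lambda_j<2N$. A \emph{block solution of frequency $N$} is a solution of \eqref{eq lin} with $h=0$ and $\xi_0\in V_N\times V_N$. It stays in the finite-dimensional space $V_N$ for all $t\geq0$. Note that $N^{2\alpha}\geq\min\{1,\lambda_1\}$.

\begin{lemma}\label{lem decay}
A block solution of frequency $N$ satisfies
\[
\|\xi_u(t)\|_\E\leq Ce^{-cN^{2\alpha}t}\|\xi_0\|_\E,\qquad t\geq0.
\]
\end{lemma}
\begin{proof}
Put $B=\frac\gamma2\Lambda^{2\alpha}$ and $E=\|\Lambda u\|^2+\|\Dt u+Bu\|^2+\|Bu\|^2$. Since $\alpha\leq\frac12$, we have $\|Bu\|\leq C\|\Lambda u\|$, so $\frac12\|\xi_u\|_\E^2\leq E\leq C\|\xi_u\|_\E^2$. Using $\Dt^2u=-2B\Dt u-\Lambda^2u$, we find
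\[
\frac{dE}{dt}=-2(B\Dt u,\Dt u)-2(B\Lambda u,\Lambda u)\leq-\gamma N^{2\alpha}\|\xi_u\|_\E^2\leq-2cN^{2\alpha}E.\qedhere
\]
\end{proof}

For $k=1,2,\dots$, let $P_k$ be the orthogonal projector onto the span of the $e_j$ with $k-1\leq\lambda_j<k$. We use the following result.

\begin{theorem}[Smith--Sogge {\cite[Theorem 7.1]{SS}}]\label{th SS}
For all $k\geq1$ and $\phi\in L^2(\Omega)$,
\[
\|P_k\phi\|_{L^5(\Omega)}\leq Ck^{2/5}\|P_k\phi\|.
\]
\end{theorem}

Following \cite{BLP}, we round the frequencies to integers and set $M=\sum_kkP_k$. Then $\Lambda\leq M\leq\Lambda+1$, and the unitary group $e^{itM}$ is $2\pi$-periodic.

\begin{lemma}\label{lem per}
For $s>0$ and $\phi\in V_N+iV_N$,
\[
\|e^{itM}\phi\|_{L^5([0,s]\times\Omega)}\leq C(1+s)N^{7/10}\|\phi\|.
\]
\end{lemma}
\begin{proof}
By periodicity it suffices to take $s=2\pi$. We have $e^{itM}\phi=\sum_{k\leq2N+1}e^{ikt}P_k\phi$. Put $\sigma=(\sum_k|P_k\phi|^2)^{1/2}$. At each point of $\Omega$, the Cauchy--Schwarz inequality gives $|e^{itM}\phi|\leq CN^{1/2}\sigma$, and Parseval's identity gives $\int_0^{2\pi}|e^{itM}\phi|^2dt=2\pi\sigma^2$. Hence
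\[
\int_0^{2\pi}|e^{itM}\phi|^5dt\leq CN^{3/2}\sigma^5.
\]
Integrate over $\Omega$, and note that the triangle inequality in $L^{5/2}$ and Theorem \ref{th SS} give $\|\sigma\|_{L^5}^2\leq\sum_k\|P_k\phi\|_{L^5}^2\leq CN^{4/5}\|\phi\|^2$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop block}
A block solution of frequency $N$ satisfies
\begin{equation}\label{est block}
\|u\|_{L^5(\R_+;L^5(\Omega))}\leq CN^{-3/10}\|\xi_0\|_\E,\qquad
\|u\|_{L^5(\R_+;L^\infty(\Omega))}\leq CN^{3/10}\|\xi_0\|_\E.
\end{equation}
\end{prop}
\begin{proof}
Write the equation as
\[
\Dt^2u+M^2u=H,\qquad H:=(M^2-\Lambda^2)u-\gamma\Lambda^{2\alpha}\Dt u.
\]
Since $0\leq M^2-\Lambda^2\leq C\Lambda$, we have $\|H\|\leq CN^{2\alpha}\|\xi_u\|_\E$. By Lemma \ref{lem decay},
\begin{equation}\label{est H}
\int_0^\infty(1+s)\|H(s)\|\,ds\leq C\|\xi_0\|_\E\int_0^\infty(1+s)N^{2\alpha}e^{-cN^{2\alpha}s}\,ds\leq C\|\xi_0\|_\E.
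\end{equation}
The function $z=\Dt u+iMu$ solves $\Dt z=iMz+H$ and tends to zero as $t\to\infty$. Therefore
\[
u(t)=\operatorname{Im}M^{-1}z(t)=-\operatorname{Im}\int_t^\infty e^{itM}\phi_s\,ds,\qquad \phi_s:=e^{-isM}M^{-1}H(s),
\]
and $\|\phi_s\|\leq N^{-1}\|H(s)\|$. Minkowski's inequality and Lemma \ref{lem per} give
\[
\|u\|_{L^5(\R_+\times\Omega)}\leq\int_0^\infty\|e^{itM}\phi_s\|_{L^5([0,s]\times\Omega)}\,ds\leq CN^{-3/10}\int_0^\infty(1+s)\|H(s)\|\,ds.
\]
Together with \eqref{est H}, this proves the first estimate.

By the maximum principle, the Dirichlet heat kernel is non-negative and bounded by the Gaussian kernel of $\R^3$. H\"older's inequality therefore gives $\|e^{\tau\Dx}\phi\|_{L^\infty}\leq C\tau^{-3/10}\|\phi\|_{L^5}$. Now $u=e^{N^{-2}\Dx}w$, where $w=e^{N^{-2}\Lambda^2}u$ is a block solution with $\|\xi_w(0)\|_\E\leq e^4\|\xi_0\|_\E$. Thus $\|u(t)\|_{L^\infty}\leq CN^{3/5}\|w(t)\|_{L^5}$, and the second estimate follows from the first one applied to $w$.
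\end{proof}

\begin{proof}[Proof of Theorem \ref{th lin}]
It suffices to treat solutions with finitely many Fourier modes. Indeed, \eqref{est lin} applied to differences then shows that the partial sums of any energy solution converge in $L^5([0,T];L^{10}(\Omega))$.

Let first $h=0$. Write $u=\sum_Nu_N$, where $N$ runs over $\lambda_1,2\lambda_1,4\lambda_1,\dots$ and $u_N$ is a block solution of frequency $N$. The numbers $a_N=\|\xi_{u_N}(0)\|_\E$ satisfy $\sum_Na_N^2=\|\xi_0\|_\E^2$. At each point $(t,x)$, set
\[
X=\max_NN^{3/10}|u_N|,\qquad Y=\max_NN^{-3/10}|u_N|.
\]
Where these are non-zero, we split the sum at $N^{3/5}=X/Y$ and add two geometric series:
\[
|u|\leq\sum_N\min\{N^{3/10}Y,\;N^{-3/10}X\}\leq C\sqrt{XY}.
\]
Consequently, for each $t$,
\begin{multline*}
\|u\|_{L^{10}}^5\leq C\|X\|_{L^5}^{5/2}\|Y\|_{L^\infty}^{5/2}\leq C\big(\|X\|_{L^5}^5+\|Y\|_{L^\infty}^5\big)\\
\leq C\sum_N\big(N^{3/2}\|u_N\|_{L^5}^5+N^{-3/2}\|u_N\|_{L^\infty}^5\big).
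\end{multline*}
Integrating in time and using \eqref{est block}, we obtain
\begin{equation}\label{est hom}
\|u\|_{L^5(\R_+;L^{10})}^5\leq C\sum_Na_N^5\leq C\|\xi_0\|_\E^5.
\end{equation}

For general $h$, Duhamel's formula adds the term $\int_0^tw_s(t-s)\,ds$, where $w_s$ solves the homogeneous problem with data $(0,h(s))$. By Minkowski's inequality and \eqref{est hom}, its norm in $L^5([0,T];L^{10})$ is at most $C\int_0^T\|h(s)\|\,ds$.
\end{proof}

\begin{rem}
With a stronger input, the same argument gives \eqref{est lin} for the norm of $L^4([0,T];L^{12}(\Omega))$, which is not reached in \cite{Sav}. By \cite[Theorem 1.1]{BSS}, undamped Dirichlet waves with data in $H^{7/8}\times H^{-1/8}$ are bounded in $L^4([0,1];L^8)$. Hence $\|e^{it\Lambda}\phi\|_{L^4([0,s];L^8)}\leq C(1+s)N^{7/8}\|\phi\|$ for $\phi\in V_N+iV_N$. The proof of Proposition \ref{prop block}, with $\Lambda$ in place of $M$, now gives
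\[
\|u_N\|_{L^4(\R_+;L^8)}\leq CN^{-1/8}a_N,\qquad\|u_N\|_{L^4(\R_+;L^\infty)}\leq CN^{1/4}a_N.
\]
For $X=\max_NN^{1/8}|u_N|$ and $Y=\max_NN^{-1/4}|u_N|$ we have $|u|\leq CX^{2/3}Y^{1/3}$. Thus $\|u\|_{L^{12}}^4\leq C(\|X\|_{L^8}^4+\|Y\|_{L^\infty}^4)$, and the time integral of the right-hand side is at most $C\sum_Na_N^4$.
\end{rem}

\section{Shatah--Struwe solutions of the semi-linear problem}
We now deduce Theorem \ref{th nonlin} by standard arguments. A fixed point, as in \cite{BLP}, replaces the Galerkin scheme of \cite{Sav}, and the energy is handled in the manner of \cite{BP}. Constants may now depend on $f$ as well.

Write $\St(I)=L^5(I;L^{10}(\Omega))$ and $\delta=(4-q)/5>0$. By \eqref{f ass}, we have $|f(u)-f(v)|\leq C(1+|u|+|v|)^q|u-v|$. On an interval $I$ of length $|I|\leq1$, H\"older's inequality gives
\begin{equation}\label{est f}
\|f(u)-f(v)\|_{L^1(I;L^2)}\leq C|I|^\delta\big(1+\|u\|_{\St(I)}+\|v\|_{\St(I)}\big)^q\|u-v\|_{\St(I)}.
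\end{equation}
In particular, a Shatah--Struwe solution is the energy solution of \eqref{eq lin} with $h=g-f(u)\in L^1([0,T];L^2)$. So $\xi_u$ is continuous in $\E$ and \eqref{energy} holds.

\begin{prop}\label{prop loc}
Let $r\geq1+\|\xi_0\|_\E+\|g\|$ and $\tau=cr^{-q/\delta}$, with $c\in(0,1]$ small enough. Then \eqref{eq main} has a Shatah--Struwe solution on $[0,\tau]$ with $\|u\|_{\St([0,\tau])}\leq Cr$.

Moreover, any two Shatah--Struwe solutions $u,v$ on an interval $[0,T]$ satisfy
\begin{equation}\label{est lip}
\|\xi_u-\xi_v\|_{C([0,T];\E)}+\|u-v\|_{\St([0,T])}\leq L\|\xi_u(0)-\xi_v(0)\|_\E,
\end{equation}
where $L$ depends on $u,v$ only through $T$ and their norms in $\St([0,T])$. In particular, the solution is unique.
\end{prop}
\begin{proof}
For $v\in\St([0,\tau])$, let $\Phi(v)$ solve \eqref{eq lin} with $h=g-f(v)$. By Theorem \ref{th lin}, $\|\Phi(0)\|_{\St}\leq C_1r$. By the same theorem and \eqref{est f}, the Lipschitz constant of $\Phi$ on the ball $\|v\|_\St\leq2C_1r$ is at most $C\tau^\delta r^q$, which is at most $\frac12$ for small $c$. So $\Phi$ maps this ball into itself and has a fixed point there.

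For the second claim, apply \eqref{est lin}, \eqref{est energy} and \eqref{est f} to $u-v$ on $I=[s,s+\eta]\subset[0,T]$. If $\eta$ is small in terms of the norms of $u$ and $v$ in $\St([0,T])$, then
\[
\|\xi_u-\xi_v\|_{C(I;\E)}+\|u-v\|_{\St(I)}\leq C\|\xi_u(s)-\xi_v(s)\|_\E+\tfrac12\|u-v\|_{\St(I)}.
\]
Absorbing the last term and iterating gives \eqref{est lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th nonlin}]
Let $u$ be the maximal solution, $G=1+\|g\|^2$ and $F(s)=\int_0^sf$. By \eqref{f ass}, $-C(1+|s|)\leq F(s)\leq C(1+s^6)$. For small $\eb>0$, the function
\[
W=\tfrac12\|\xi_u\|_\E^2+(F(u),1)-(g,u)+\eb(u,\Dt u)+\tfrac{\eb\gamma}2\|\Lambda^\alpha u\|^2
\]
therefore satisfies, by the embedding $H^1_0\subset L^6$,
\begin{equation}\label{W equiv}
\tfrac18\|\xi_u\|_\E^2-CG\leq W\leq C\big(\|\xi_u\|_\E^6+G\big).
\end{equation}
For almost every $x$, the function $t\mapsto u(t,x)$ is absolutely continuous. Since $f(u)\Dt u$ is integrable on bounded time intervals, the chain rule and Fubini's theorem give $\frac d{dt}(F(u),1)=(f(u),\Dt u)$. Adding to \eqref{energy} the equation paired with $\eb u$, we see that $W$ is absolutely continuous and
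\[
W'=-\gamma\|\Lambda^\alpha\Dt u\|^2+\eb\|\Dt u\|^2-\eb\|\nabla u\|^2-\eb(f(u),u)+\eb(g,u).
\]
Fixing $\eb$ small enough and using $f(s)s\geq-C$, we obtain
\begin{equation}\label{W ineq}
W'+c\|\Dt u\|_{H^\alpha}^2+c\|\xi_u\|_\E^2\leq CG.
\end{equation}

If $W'>-1$ at some time, then $\|\xi_u\|_\E^2\leq CG$ by \eqref{W ineq}, and hence $W\leq W_*:=C_*G^3$ by \eqref{W equiv}. So $W'\leq-1$ almost everywhere on the set $\{W>W_*\}$. Enlarging $C_*$ if necessary, we also have $W(0)\leq W_*+t_0$ with $t_0=C\|\xi_0\|_\E^6$. It follows that
\begin{equation}\label{W bound}
W(t)\leq W_*+(t_0-t)_+.
\end{equation}
Thus $\|\xi_u(t)\|_\E$ stays bounded, and $u$ is global by Proposition \ref{prop loc}.

Fix $t\geq0$ and put $\rho=G^3+(t_0+1-t)_+$. By \eqref{W equiv} and \eqref{W bound}, on $I_t$ we have $|W|+\|\xi_u\|_\E^2\leq C\rho$. Integrating \eqref{W ineq} then gives $\|\Dt u\|^2_{L^2(I_t;H^\alpha)}\leq C\rho$. By Proposition \ref{prop loc} with $r=C\rho^{1/2}$, the interval $I_t$ is covered by at most $C\rho^{q/(2\delta)}$ intervals, on each of which $\|u\|_\St\leq C\rho^{1/2}$. So, with $m=\frac12+\frac q{2\delta}$, the left-hand side of \eqref{est nonlin} is at most
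\[
C\rho^m\leq CG^{3m}+C(t_0+1-t)_+^m\leq CG^{3m}+Ce^{t_0}e^{-t}.
\]
This is \eqref{est nonlin} with $Q(y)=C(1+y^2)^{3m}+Ce^{Cy^6}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} {\it V. Belleri, V. Pata}, Attractors for semilinear strongly damped wave equations on $\R^3$, Discrete Contin. Dyn. Syst. {\bf 7} (2001), 719--735.

\bibitem{BSS} {\it M. D. Blair, H. F. Smith, C. D. Sogge}, Strichartz estimates for the wave equation on manifolds with boundary, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 1817--1829.

\bibitem{BLP} {\it N. Burq, G. Lebeau, F. Planchon}, Global existence for energy critical waves in 3-D domains, J. Amer. Math. Soc. {\bf 21} (2008), 831--845.

\bibitem{CDC} {\it M. M. Cavalcanti, V. N. Domingos Cavalcanti}, The quintic wave equation with Kelvin--Voigt damping: Strichartz estimates, well-posedness and global stabilization, arXiv:2603.02009 (2026).

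\bibitem{Dan} {\it R. Danchin}, Zero Mach number limit in critical spaces for compressible Navier--Stokes equations, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 35} (2002), 27--75.

\bibitem{GMO} {\it P. G\'erard, Y. Meyer, F. Oru}, In\'egalit\'es de Sobolev pr\'ecis\'ees, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. IV, \'Ecole Polytechnique, Palaiseau.

\bibitem{Hed} {\it L. I. Hedberg}, On certain convolution inequalities, Proc. Amer. Math. Soc. {\bf 36} (1972), 505--510.

\bibitem{KSZ} {\it V. Kalantarov, A. Savostianov, S. Zelik}, Attractors for damped quintic wave equations in bounded domains, Ann. Henri Poincar\'e {\bf 17} (2016), 2555--2584.

\bibitem{MSS} {\it G. Mockenhaupt, A. Seeger, C. D. Sogge}, Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates, J. Amer. Math. Soc. {\bf 6} (1993), 65--130.

\bibitem{Sav} {\it A. Savostianov}, Strichartz estimates and smooth attractors for a sub-quintic wave equation with fractional damping in bounded domains, Adv. Differential Equations {\bf 20} (2015), 495--530; arXiv:1403.7476.

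\bibitem{SZ} {\it A. Savostianov, S. Zelik}, Smooth attractors for the quintic wave equations with fractional damping, Asymptot. Anal. {\bf 87} (2014), 191--221.

\bibitem{SS} {\it H. F. Smith, C. D. Sogge}, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, Acta Math. {\bf 198} (2007), 107--153.

\end{thebibliography}
\end{document}
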